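\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}

\title{Tilings of finite simple groups of Lie type\\ by conjugacy classes}
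\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Somlai, Xia and Zhou asked which conjugacy classes tile a finite group, and proposed $\mathrm{PSL}_2(q)$ as the next case after the symmetric and alternating groups. We answer the question for every finite simple group of Lie type whose field is large compared with its rank: no nonidentity conjugacy class is a tile. This covers all but finitely many simple groups of exceptional type, and all but finitely many simple classical groups of each dimension. The proof combines block theory, a duality of Hecke algebras and Deligne--Lusztig theory. We also show, for every field and rank, that a normal subset with more than one element cannot be a tile if its size is prime to the characteristic.
\end{abstract}

\section{Introduction}

Two subsets $S$ and $Y$ of a finite group $H$ form a \emph{tiling} $(S,Y)$ if multiplication $S\times Y\to H$ is a bijection. We then say that $S$ \emph{tiles} $H$. We only consider sets $S$ that are \emph{normal}, that is, unions of conjugacy classes, so the order of the factors does not matter. Nothing is assumed about $Y$.

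The subject began with Rothaus and Thompson \cite{RT}, who asked whether the transpositions, with or without the identity, tile $S_n$. Their question is still open; see Fang and Xia \cite{FX}. Somlai, Xia and Zhou \cite{SXZ} showed that no other nonidentity class tiles $S_n$, and that no nonidentity class tiles $A_n$ for $n\ge5$. They ended with the following problem.

\begin{problem}[\cite{SXZ}]\label{prob}
Which nonidentity conjugacy classes of a given finite group tile that group?
\end{problem}

They singled out the almost simple groups, and remarked that known results appear to settle $\mathrm{PSL}_2(q)$. Our main theorem solves Problem~\ref{prob} in all sixteen families of simple groups of Lie type, once the field is large.

\begin{theorem}\label{thm:main}
For every $n$ there is a constant $q_0(n)$ with the following property. If $\oG$ is a finite simple group of Lie type of rank $n$ over $\mathbb F_q$ and $q\ge q_0(n)$, then no nonidentity conjugacy class of $\oG$ tiles $\oG$.
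\end{theorem}

There is no restriction on the characteristic or on the class. For $A_n$, the proof in \cite{SXZ} shows that $C\subseteq C^{-1}C$ for every class $C$. This inclusion fails in groups of Lie type, for instance for homologies in $\mathrm{PSL}_N(q)$ with $N\ge 5$, so we need arithmetic obstructions as well. A prime dividing $q-1$ excludes all non-semisimple classes at once. Primitive prime divisors then confine the semisimple classes to a range in which $C^{-1}C$ can be shown to be too large.

The defining characteristic gives a further obstruction, valid over all fields and for arbitrary normal subsets.

\begin{theorem}\label{thm:normal}
Let $\oG$ be a finite simple group of Lie type in characteristic $p$, and let $S$ be a normal subset with $|S|>1$ and $p\nmid |S|$. Then $S$ does not tile $\oG$.
\end{theorem}

These results have a meaning in coding theory. For an inverse-closed set $X\subseteq H\setminus\{1\}$, a set $Y$ is a \emph{total perfect code} in the Cayley graph $\Cay(H,X)$ if $(X,Y)$ is a tiling, and a \emph{perfect code} if $(X\cup\{1\},Y)$ is a tiling. The size of a class is divisible by $p$ unless its elements centralize Sylow $p$-subgroups. We therefore obtain the following.

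\begin{corollary}
Let $\oG$ be a finite simple group of Lie type of rank $n$ over $\mathbb F_q$, of characteristic $p$, and let $X\subseteq\oG\setminus\{1\}$ be nonempty, normal and inverse-closed.
\begin{enumerate}[\rm(a)]
\item If $X$ is a single class and $q\ge q_0(n)$, then $\Cay(\oG,X)$ has no total perfect code.
\item If no element of $X$ centralizes a Sylow $p$-subgroup, then $\Cay(\oG,X)$ has no perfect code.
\end{enumerate}
\end{corollary}

Earlier work restricts either the group or the complement $Y$. Terada \cite{Terada} showed that $\SL_2(2^f)$, $f>1$, has no nontrivial normal tile. Stein \cite{Stein} proved that a class which is a transversal to a subgroup generates a solvable group; this gives Theorem~\ref{thm:main} when $Y$ is a subgroup. The case of a normal complement is due to Levy and Mar\'oti \cite{LM}. Multiple tilings by a class and a subgroup do exist in symmetric and linear groups; see Green and Liebeck \cite{GL}, and Fang and Yang \cite{FY}. The idea of drawing divisibility conditions from nonvanishing characters goes back to \cite{RT}, and reduction modulo a prime was used for the related problem of sharply transitive sets by M\"uller and Nagy \cite{MN}.

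Section~\ref{sec:prelim} collects the obstructions and the character theory that we need. Theorem~\ref{thm:normal} is proved in Section~\ref{sec:normal}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:remarks} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

For a subset $A$ of a finite group $H$, let $\underline A$ be the sum of its elements in $\mathbb CH$, and let $\varepsilon\colon\mathbb CH\to\mathbb C$ be the augmentation. For a prime $r$, we write $m_r$ for the $r$-part of an integer $m$, and $R$ for the localization of the ring of algebraic integers at a maximal ideal containing $r$. We refer to \cite{Navarro} for block theory.

If $S$ is normal, then $\underline S$ acts in the irreducible representation with character $\chi$ as a scalar $\omega_\chi(S)$. In a tiling $(S,Y)$ we always translate $Y$ so that $1\in Y$. Uniqueness of factorization and the equation $\underline S\,\underline Y=\underline H$ give
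\begin{gather}
S^{-1}S\cap YY^{-1}=\{1\},\label{eq:pack}\\
\underline Y\text{ acts as zero in }\chi\text{ whenever }\chi\ne1\text{ and }\omega_\chi(S)\ne0.\label{eq:kill}
\end{gather}
The case $j=1$ of part (a) below is the basic lemma of \cite{SXZ}.

\begin{lemma}\label{lem:obs}
Suppose that $C=x^H\neq\{1\}$ tiles $H$, and let $r$ be a prime.
\begin{enumerate}[\rm(a)]
\item If $j$ is prime to the order of $x$, then $x^j\notin C^{-1}C$. In particular, $x$ is not a real element of odd order.
\item If $r$ divides $|H|$ but not $|C|$, then some element of order divisible by $r$ lies outside $C^{-1}C$.
\item If $u\in RH$ acts as zero in every irreducible $\chi$ with $\chi(x)=0$, then $\varepsilon(u)\in|C|R$.
\item If $r\nmid|C_H(x)|$, and $\chi\ne1$ is an irreducible character whose reduction modulo $r$ has a trivial composition factor, then $\chi(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
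Let $(C,Y)$ be a tiling, so that $|Y|=|C_H(x)|$.

(a). The class $D$ of $x^j$ has the same size as $C$, and by Galois conjugation the same irreducible characters vanish on both. Hence $\underline D\,\underline Y=\underline H$ by \eqref{eq:kill}. The coefficient of $1$ shows that $Y^{-1}$ meets $D$, and \eqref{eq:pack} applies. If $x$ is real, then $x^2\in C^{-1}C$, which gives the last assertion.

(b). Let $z$ have order $r$, and put $f(g)=\sum_\chi\chi(z^{-1})\chi(g)$, summed over the principal $r$-block. These characters satisfy $\omega_\chi(C)\equiv|C|\not\equiv0$ modulo the maximal ideal of $R$. Thus $\sum_{y\in Y}f(y)=|Y|$ by \eqref{eq:kill}. By block orthogonality, $f(y)=0$ unless the $r$-part of $y$ is conjugate to $z$. So $Y$ contains an element of order divisible by $r$, and \eqref{eq:pack} applies.

(c). The element $\underline Yu$ acts as zero in every $\chi\neq1$, so it equals $(\varepsilon(u)/|C|)\underline H$. Its coefficients lie in $R$.

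(d). Otherwise $\underline Y$ acts as zero in $\chi$, hence on the trivial composition factor, and so $r$ divides $|Y|$.
\end{proof}

From now on, $\bG$ is a simple, simply connected algebraic group in characteristic $p$ with a Steinberg endomorphism $F$, and $G=\bG^F$. By a simple group of Lie type we mean a simple group $\oG=G/Z(G)$, and its rank is that of $\bG$. The field size is $q$, with $q=p^{2a+1}$ for the Suzuki and Ree groups. Except in Section~\ref{sec:normal}, the rank is fixed and $q$ is large. The word ``bounded'' and the $O$-notation refer to constants that depend only on the rank. Standard facts on these groups are taken from \cite{Carter,GM}.

Let $F$ be a Frobenius endomorphism, and let $x\in G$ be semisimple. Then $C_\bG(x)$ is connected, and its root system $\Phi_x$ has a base conjugate to a proper subset of the extended Dynkin diagram \cite{Deriziotis}. Let $W$ be the Weyl group of $\bG$ with respect to a maximally split torus of $C_\bG(x)$, let $V$ be its reflection representation, and let $W_x$ be the Weyl group of $\Phi_x$. Then $F$ acts on $V$ as $q\sigma$, where $\sigma$ has finite order and permutes the irreducible components of $\Phi_x$. Write
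\[
V=V_0\oplus V_1\oplus\dots\oplus V_k,
\]
where $V_0$ is the fixed space of $W_x$ and the other summands are spanned by the components. A component is \emph{stable} if $\sigma$ preserves it. We put
\[
b(x)=|\Phi_x|/2,\qquad s(x)=\text{the number of stable components},\qquad c(x)=\tr(\sigma\mid V_0).
\]

For a rational representation $M$ of $W\langle\sigma\rangle$, let
\[
R_M=|W|^{-1}\sum_{w\in W}\tr(w\sigma\mid M)\,R_{\bT_{w\sigma}}^{\bG}(1)
\]
be the associated combination of Deligne--Lusztig characters. Let $\bigoplus_jH^j$ be the coinvariant algebra of $W_x$. The formulas for character values at semisimple elements \cite[\S7]{DL} give
\begin{gather}
|\chi(x)|=O(q^{b(x)})\quad\text{for every irreducible character }\chi,\label{eq:crude}\\
R_M(x)=\sum_{j\ge0}\tr\bigl(\sigma\mid\Hom_{W_x}(H^j,M)\bigr)\,q^j.\label{eq:fake}
\end{gather}
For each $M$, boundedly many polynomials occur in \eqref{eq:fake}. As $q$ is large, an equation such as $R_M(x)=0$ therefore holds coefficient by coefficient. Since $H^1=V_1\oplus\dots\oplus V_k$, we have $R_V(x)=c(x)+s(x)q+\cdots$. Hence
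\begin{equation}\label{eq:RV}
R_V(x)=0\quad\Longrightarrow\quad c(x)=s(x)=0.
\end{equation}
Also, if $-1\in W_x\sigma$ and $-1$ acts on $M\neq0$ as a scalar, then $R_M(x)\ne0$, because the coefficients in \eqref{eq:fake} are then dimensions up to sign.

We call an element $x$ of a group \emph{good} if $x\in C^{-1}C$, where $C$ is its class. An element that is good in a subgroup is good, and so is a tuple of good elements in a direct product. By Frobenius' formula,
\begin{equation}\label{eq:frob}
\sum_{\chi\ne1}\frac{|\chi(x)|^2\,|\chi(g)|}{\chi(1)}<1\quad\Longrightarrow\quad g\in C^{-1}C.
\end{equation}
We shall use the estimates $\sum_{\chi\neq1}\chi(1)^{-1}=O(q^{-a})$ with the following exponents:
\begin{equation}\label{eq:zeta}
\begin{array}{c|ccccc}
G& D_n,\ {}^2D_n\ (n\ge5)&F_4&E_6,\ {}^2E_6&E_7&E_8\\ \hline
a&2n-3&8&15&26&46
\end{array}
\end{equation}
In the last three columns the irreducible character $\pm R_V$ is omitted from the sum. Its degree has order of magnitude $q^{11}$, $q^{17}$ and $q^{29}$, respectively. The estimates follow from the degrees of the unipotent characters \cite[\S\S13.8, 13.9]{Carter} and Jordan decomposition. Indeed, a proper subsystem $\Psi$ of corank $k$ in the dual root system $\Phi$ accounts for $O(q^k)$ characters, each with $\chi(1)^{-1}=O(q^{-(|\Phi|-|\Psi|)/2})$.

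\begin{lemma}\label{lem:good}
Let $x\in G$ be noncentral and semisimple, and let $C=x^G$.
\begin{enumerate}[\rm(a)]
\item If $x$ is regular, then $x$ is good.
\item Let $G=\SL_N(q)$ or $\SU_N(q)$, and let $m$ be the largest multiplicity of an eigenvalue of $x$. If $N>3m+2$, then $x$ is good. If $N>2m+2$, then $C^{-1}C$ contains all regular semisimple elements.
\item If $G=\Spin^\pm_{2n}(q)$ with $n\ge5$ and $3b(x)<2n-3$, then $x$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The product of two regular semisimple classes contains every noncentral semisimple element; see \cite{Gow} and \cite[Lemma 5.1]{GT}.

(b). By Taylor and Tiep \cite{TT}, $|\chi(x)|=O(\chi(1)^\alpha)$, where $\alpha$ is the maximum of $\dim u^{\bL}/\dim u^{\bG}$ over the unipotent elements $u\ne1$ of the Levi subgroup $\bL=C_\bG(x)$. Moreover, $\alpha\le m/N$ by \cite[Theorem 1.10]{BLST}. Finally, $\sum_{\chi\ne1}\chi(1)^{-t}\to0$ as $q\to\infty$ whenever $t>2/N$, by \cite[Theorem 1.1]{LS}. Now apply \eqref{eq:frob}, using \eqref{eq:crude} for the regular element in the second assertion.

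(c). Combine \eqref{eq:crude}, \eqref{eq:frob} and \eqref{eq:zeta}.
\end{proof}

For $e\ge3$, let $r_e$ be a prime modulo which $q$ has order $e$. \emph{When $G=\SU_N(q)$, we require instead that $-q$ has order $e$.} These primes exist by Zsigmondy's theorem, and they do not divide $|Z(G)|$.

In a classical group other than $\SL_N(q)$, let $\pi$ be the permutation character on the singular points of the natural module. It decomposes into irreducible characters as follows.
\begin{itemize}
\item For $\SU_N(q)$, we have $\pi=1+\chi^{(N-2,2)}+\chi^{(N-2,1,1)}$, where the middle term is absent if $N=3$. Here $\chi^\lambda=\pm R_M$ for the Specht module $M$ of shape $\lambda$.
\item For types $B_n$ and $C_n$, we have $\pi=1+\alpha+\beta$, with
\[
\alpha(1)=\frac{q(q^n-1)(q^{n-1}+1)}{2(q-1)},\qquad\beta(1)=\frac{q(q^n+1)(q^{n-1}-1)}{2(q-1)}.
\]
\item For $\Spin^\pm_{2n}(q)$, write $S^2V=1\oplus V'\oplus V''$, where $1\oplus V'$ is spanned by the squares of the coordinates and $V''$ by their products in pairs. Then $\pi=1+R_V+R_{V'}$, with
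\[
R_V(1)=\frac{q(q^n\mp1)(q^{n-2}\pm1)}{q^2-1},\qquad R_{V'}(1)=\frac{q^2(q^{2n-2}-1)}{q^2-1}.
\]
\end{itemize}

\begin{lemma}\label{lem:table}
Let $x\in G$ be noncentral, and suppose that the class of its image tiles $\oG$. Let $(\chi,e)$ be as in the table below. Then $\chi(x)=0$, or $r_e$ divides $|C_G(x)|$.
\[
\begin{array}{l|l}
G&(\chi,e)\\ \hline
\SL_N(q),\ N\ge3&(\chi^{(N-k,k)},\,N-k+1)\text{ for }1\le k\le N/2\\
\SU_N(q),\ N\ge3&(\chi^{(N-2,1,1)},\,N);\quad(\chi^{(N-2,2)},\,N-1)\text{ if }N\ge4\\
B_n,\ C_n,\ n\ge2&(\alpha,\,2n);\quad(\beta,\,n)\text{ if $n$ is odd}\\
D_n,\ n\ge4&(R_V,\,2n-2);\quad(R_{V'},\,n)\text{ if $n$ is odd}\\
{}^2D_n,\ n\ge4&(R_{V'},\,2n);\quad(R_{V''},\,n-2)\text{ if $n$ is odd}\\
F_4,\ E_6,\ {}^2E_6,\ E_7,\ E_8&(R_{S^2V}-1,\,e)\text{ with }e=8,\ 9,\ 18,\ 14,\ 24\text{ respectively}\\
E_7&(R_V,\,18)
\end{array}
\]
\end{lemma}

\begin{proof}
Up to sign, each $\chi$ is a unipotent character, so it is a character of $\oG$. By Lemma~\ref{lem:obs}(d), it suffices to show that it has a trivial composition factor modulo $r_e$.

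In the exceptional types, $\chi$ is $\phi_{9,2}$, $\phi_{20,2}$, $\phi_{4,1}$, $\phi_{27,2}$, $\phi_{35,2}$ and $\phi_{7,1}$, in the order listed. Each is the neighbour of the trivial character in the Brauer tree of the principal $r_e$-block; see \cite{CDR} and the tables in \cite[Appendix]{Craven}.

In the classical types we use the fact that a permutation module of degree divisible by $r_e$ has at least two trivial composition factors. It is thus enough to find such a permutation character in which $\chi$ is the only nontrivial constituent that can lie in the principal block. For the linear groups, take the action of $\GL_N(q)$ on $k$-subspaces. Its other nontrivial constituents are the $\chi^{(N-j,j)}$ with $0<j<k$, whose $e$-cores differ from that of $(N)$; see \cite{FS}. For $R_{V''}$, take the action on totally singular lines. The only nontrivial constituent whose symbol has the same $(n-2)$-core as the trivial symbol $\binom{0\ n}{-}$ is the one with symbol $\binom{2\ \,n-2}{-}$, which is $\pm R_{V''}$; see \cite{CE}. In all remaining cases take $\pi$. The other nontrivial constituent, if there is one, has $r_e$-defect zero.
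\end{proof}

\section{Proof of Theorem \ref{thm:normal}}\label{sec:normal}

Suppose that $(S,Y)$ is a tiling of $\oG$. Every irreducible character of $\oG$ other than the Steinberg character $\St$ lies in the principal $p$-block \cite{Humphreys}. For these characters $\omega_\chi(S)\equiv|S|\not\equiv0$. By \eqref{eq:kill}, the class function
\[
a(g)=\frac{|\{(y,y')\in Y\times Y: y{y'}^{-1}\in g^{\oG}\}|}{|Y|\,|g^{\oG}|}
\]
is a linear combination of $1$ and $\St$. It has mean $1/|S|$ and $a(1)=1$, so
\[
a(g)=\frac1{|S|}+\Bigl(1-\frac1{|S|}\Bigr)\frac{\St(g)}{\St(1)}.
\]
By \eqref{eq:pack}, every $g\in S^{-1}S\setminus\{1\}$ satisfies $\St(g)=-\St(1)/(|S|-1)$. The character $\St$ is integer-valued and vanishes on nontrivial $p$-elements. Therefore $|S|\le\St(1)+1$, and $S^{-1}S$ contains no nontrivial $p$-element.

Take $1\ne x\in S$. Suppose first that $x$ lies in no proper parabolic subgroup. By the Borel--Tits theorem, its centralizer is a $p'$-group, so its class size is a multiple of $\St(1)=|\oG|_p$. The class size is not a prime power, by Burnside's theorem. Hence $|S|\ge2\St(1)$, a contradiction.

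So $x$ lies in a proper parabolic subgroup $P$. For $u\in O_p(P)$, the element $x^{-1}x^u\in S^{-1}S$ is a $p$-element, and thus trivial. Since $O_p(P)$ contains its centralizer, $x$ lies in $U=O_p(B)$ for a Borel subgroup $B\le P$. No other conjugate of $x$ lies in $U$, so $x\in Z(B)$. In relative rank one this is impossible, as $Z(B)=1$. In higher rank, let $P'$ be any proper parabolic subgroup containing $B$. Then $x$ centralizes $O_p(P')$, so $x\in O_p(P')\le U$, and therefore $P'$ centralizes $x$. These subgroups generate $\oG$, which is again a contradiction. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $x\in G$ be noncentral and $C=x^G$. Throughout this section we assume that the image $\oC$ of $C$ tiles $\oG$. By Lemma~\ref{lem:obs}(a), $x$ is not good, and it is not a real element of odd order. We are free to multiply $x$ by a central element and to apply automorphisms of $G$.

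Subsection~\ref{sub:nonss} shows, uniformly in the type, that $x$ is semisimple. Semisimple classes are then excluded for the linear groups in Subsection~\ref{sub:linear}, for the unitary groups in Subsection~\ref{sub:unitary}, for the symplectic and orthogonal groups in Subsections~\ref{sub:symplectic} and~\ref{sub:orthogonal}, and for the exceptional groups in Subsection~\ref{sub:exceptional}.

\subsection{Excluding non-semisimple classes}\label{sub:nonss}

Choose the prime $r$ for which $Q=(q-1)_r$ is largest. Since $q-1$ divides $Q!$, the number $Q$ is large. The \emph{split rank} of an $F$-stable torus is the multiplicity of $q-1$ in its order polynomial. The split rank of an $F$-stable closed subgroup is the largest split rank of an $F$-stable torus in it. The value at $q$ of any other cyclotomic polynomial is congruent modulo $Q$ to its nonzero value at $1$, so it has bounded $r$-part. The order formulas therefore give the following fact, also for the Suzuki and Ree groups (see \cite[\S3.5]{GM}):
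\begin{equation}\label{eq:rpart}
\parbox{0.85\textwidth}{if $\mathbf H\le\bG$ is closed and $F$-stable, with boundedly many components and split rank $k$, then $|\mathbf H^F|_r$ is within a bounded factor of $Q^k$.}
\end{equation}

Let $B=TU$ be a Borel subgroup of $G$, where $T=\bT^F$. Let $N_0=N_G(\bT)$, let $W_0=N_0/T$ be the relative Weyl group, and let $l$ be its rank. In this subsection a \emph{Levi subgroup} is a group $L=\bL^F$, where $\bL\ge\bT$ is a Levi complement of an $F$-stable parabolic subgroup. We write $W_L\le W_0$ for its Weyl group, $R_L^G$ for Harish-Chandra induction, and $T_L=T\cap[\bL,\bL]$. A character of $T/T_L$ will be viewed as a linear character of $L$. Since $\bG$ is simply connected, $T_L$ is cyclic when $W_L$ has rank one, and in general it is generated by the groups $T_K$ for the rank one Levi subgroups $K\le L$.

We shall apply Lemma~\ref{lem:obs}(c) to an element that is nonzero only in characters induced from linear characters of parabolic subgroups. The first step is an integral operator that selects these characters within a principal series.

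\begin{lemma}\label{lem:eta}
Let $e=\underline U/|U|$. There is $\eta\in eRGe$ with $\varepsilon(\eta)=[G:B]/|U|^2$ and with the following property. Let $L$ be a Levi subgroup, and let $\theta$ be a character of $T/T_L$ whose stabilizer in $W_0$ is $W_L$. Then $\eta$ acts as zero in every irreducible constituent of $\Ind_B^G\theta$ other than $R_L^G(\theta)$.
\end{lemma}

\begin{proof}
The algebra $\mathcal H=eRGe$ has the basis $a_n=q_n\,ene$ for $n\in N_0$, where $q_n=|BnB|/|B|$. It is defined by the relations $a_na_{n'}=a_{nn'}$ when the lengths add, together with
\[
a_n^2=q_na_{n^2}+\gamma_na_n\qquad(\ell(n)=1),
\]
where $\gamma_n$ is a linear combination of the $a_t$ with $t\in T$. Define
\[
\iota(a_n)=(-1)^{\ell(n)}q_n\,(a_{n^{-1}})^{-1}.
\]
This respects the relations of the first kind. If $\ell(n)=1$, then $\iota(a_n)=\gamma_n-a_n$, and $\gamma_n=a_n-q_na_{n^2}a_n^{-1}$ commutes with $a_n$. So the quadratic relations are respected too. Thus $\iota$ is an involution of $\mathcal H$ that fixes each $a_t$. (It is the known involution corresponding to Alvis--Curtis duality; compare \cite{Vigneras}.)

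Let $\psi$ be a nondegenerate linear character of the opposite group $U^-$, with idempotent $e_\psi$. Put $\xi=ee_\psi e$ and $\eta=\iota(\xi)$.

Given $L$ and $\theta$, we may conjugate by $W_0$ and assume that $L$ is standard. The endomorphism algebras of $\Ind_B^G\theta$ and $\Ind_{B\cap L}^L1$ both have dimension $|W_L|$. So the irreducible constituents of the former are the distinct characters $\chi_\varphi=R_L^G(\theta\varphi)$, where $\varphi$ runs over the constituents of the latter. The $U$-fixed space $M_\varphi$ of $\chi_\varphi$ is a simple module for $\mathbb C\mathcal H$. Its $\theta$-weight space is the $(B\cap L)$-fixed space of $\varphi$, on which the $a_n$ with $n\in[\bL,\bL]$ act as the usual Hecke operators of $L$.

By the Bruhat decomposition, $\psi$ occurs exactly once in $\Ind_B^G\theta$, namely in $R_L^G(\theta\,\St_L)$. Hence $\xi$ kills $M_\varphi$ unless $\varphi=\St_L$. The twist of $M_\varphi$ by $\iota$ is simple and has $\theta$ as a weight, so it is some $M_{\varphi'}$. If $\eta M_\varphi\ne0$, then $\varphi'=\St_L$. In that case $\iota(a_n)$ acts as $-1$ on the $\theta$-weight space of $M_\varphi$, for all $n\in[\bL,\bL]$ of length one. These $a_n$ therefore act as $q_n$, and so $\varphi=1$.

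In the same way, $\varepsilon(\eta)$ is the scalar by which $\xi$ acts on the $U$-fixed line of $\St\subset\mathbb C[G/B]$. The $\psi$-eigenspace of $\St$ is spanned by $f=\sum_{u\in U^-}\psi(u)^{-1}uB$, so this scalar is $\|ef\|^2/\|f\|^2$. The vector $ef\in\St$ is $U$-fixed and has coefficient $1$ at $B$. It therefore has coefficient $(-1)^{\ell(w)}/q_w$ at each point of $BwB/B$. Thus $\|ef\|^2=\sum_w1/q_w=[G:B]/|U|$, while $\|f\|^2=|U|$.
\end{proof}

\begin{prop}\label{prop:ss}
The element $x$ is semisimple.
\end{prop}

\begin{proof}
Among the parabolic subgroups of $G$ containing $x$, choose $P_0$ whose Weyl group has the least rank $j$. After conjugation, $P_0\ge B$ has a standard Levi subgroup $L_0$.

For each Levi subgroup $L\ge L_0$, fix a parabolic subgroup $P_L$ with Levi complement $L$. It contains a parabolic subgroup with Levi complement $L_0$, and the latter has the same permutation character as $P_0$. Hence $C$ meets $P_L$. The image of an element of $C\cap P_L$ in $\bL/[\bL,\bL]$ is the image of one of the boundedly many elements of $\bT$ conjugate to the semisimple part of $x$. So there is a nonempty set $A_L\subseteq T$ of bounded size, and there are positive integers $n_t$, such that
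\begin{equation}\label{eq:induced}
R_L^G(\theta)(x)=\sum_{t\in A_L}n_t\,\theta(t)\qquad\text{for all characters $\theta$ of $T/T_L$.}
\end{equation}
Let $Z\subseteq T$ consist of all the sets $A_LA_L^{-1}$, together with a generator of $T_K$ for each rank one Levi subgroup $K$. This set has bounded size. Let $m$ be a bounded integer, divisible enough for the two uses below, and put
\[
\tau=\underline{O_{r'}(T)}\cdot\underline{T_{L_0}}\cdot\prod_{z\in Z}(1+z+\dots+z^{m-1}),\qquad u=\eta\tau .
\]

We claim that $\chi(x)\ne0$ whenever $u$ is nonzero in the irreducible character $\chi$. For such a $\chi$, the element $\eta$ is nonzero in $\chi$, and the $U$-fixed space has a weight $\theta$ with $\theta(\tau)\ne0$. Thus $\chi$ occurs in $\Ind_B^G\theta$, the character $\theta$ has $r$-power order and is trivial on $T_{L_0}$, and
\begin{equation}\label{eq:gap}
z\in Z\ \text{ and }\ \theta(z)^m=1\quad\Longrightarrow\quad\theta(z)=1.
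\end{equation}

Let $I$ be the stabilizer of $\theta$ in $W_0$, and let $W_L$ be the smallest parabolic subgroup of $W_0$ containing $I$. Since $W_{L_0}\le I$, we have $L\ge L_0$. The group $I$ fixes no nonzero vector in the span of the relative roots of $L$. So its fixed subgroup in $\bT\cap[\bL,\bL]$ has split rank $0$, and by \eqref{eq:rpart} the order of $C_{T_L}(I)$ has bounded $r$-part. For $t\in T_L$, the root of unity
\[
\theta(t)^{|I|}=\theta\Bigl(\prod_{w\in I}t^w\Bigr)
\]
therefore has bounded order, and we may assume that $\theta(t)^m=1$. By \eqref{eq:gap}, $\theta$ is trivial on every $T_K$ with $K\le L$ of rank one, and hence on $T_L$. It follows that $I=W_L$. Lemma~\ref{lem:eta} now gives $\chi=R_L^G(\theta)$.

Suppose that the sum \eqref{eq:induced} vanishes, and take a minimal vanishing subsum. By Mann's theorem \cite{Mann}, the ratios of the roots of unity in it have order dividing the product of the primes up to $|A_L|$. We may assume that this product divides $m$. By \eqref{eq:gap}, all the ratios are $1$, which is impossible because the $n_t$ are positive. This proves the claim.

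Lemma~\ref{lem:obs}(c) and \eqref{eq:rpart} give $|\oC|_r\le\varepsilon(u)_r=O(Q^j)$. Hence $|C_G(x)|_r$ is at least a constant multiple of $Q^{l-j}$. The group $C_\bG(x)$ has boundedly many components, so by \eqref{eq:rpart} it contains a split torus of split rank at least $l-j$. The centralizer $\mathbf M$ of this torus contains $x$. It is a Levi complement of an $F$-stable parabolic subgroup, and its relative Weyl group has rank at most $j$. If $x$ had a nontrivial unipotent part, then by the Borel--Tits theorem it would lie in a proper $F$-stable parabolic subgroup of $\mathbf M$. This would contradict the minimality of $j$.
\end{proof}

From now on $x$ is semisimple, and it is not regular by Lemma~\ref{lem:good}(a). In particular $G\ne\SL_2(q)$. If $-1\in W$, then $x$ is conjugate to $x^{-1}$ in $\bG$, and hence in $G$, because its centralizer is connected. We conclude that
\begin{equation}\label{eq:real}
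\text{if $-1\in W$, then $x$ has even order and $q$ is odd.}
\end{equation}
This already disposes of ${}^2B_2(q)$ and ${}^2F_4(q)$.

\subsection{Linear groups}\label{sub:linear}

Let $G=\SL_N(q)$ with $N\ge3$. Let $f_k$ be the number of $x$-invariant $k$-subspaces, so that $\chi^{(N-k,k)}(x)=f_k-f_{k-1}$. If the irreducible summands of $x$ have degrees $d_i$ and multiplicities $m_i$, then its centralizer in $\GL_N(q)$ is $\prod_i\GL_{m_i}(q^{d_i})$. So Lemma~\ref{lem:table} says that, for $1\le k\le N/2$,
\begin{equation}\label{eq:fk}
f_k\ne f_{k-1}\quad\Longrightarrow\quad N-k+1=jd_i\ \text{ for some $i$ and some $j\le m_i$.}
\end{equation}

Let $k$ be least with $f_k\ne1$. Since $x$ has a repeated summand, $k\le N/2$. Let $y$ be the summand given by \eqref{eq:fk}, with degree $d$ and multiplicity $m$. If $d<k$, then $f_d=1$, so $m=1$ and $d=N-k+1>k$, which is absurd. Hence $d\ge k$, and $x=y^{\oplus m}\oplus x'$ with $x'$ of dimension $k-1$.

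The element $x'$ has exactly one invariant subspace of each dimension, so it has no repeated summand. Thus $m\ge2$, and $d\ge2$ because $x$ is not scalar. Now $f_d>1\ge f_{d-1}$, so by \eqref{eq:fk} the number $N-d+1=(m-1)d+k$ is divisible by $d$. This gives $k=d$ and $N=(m+1)d-1$.

If $d\ge4$, then $x$ is good by Lemma~\ref{lem:good}(b). The case $d=3$ does not occur, since a semisimple map of a plane cannot have exactly one invariant line. Therefore $d=2$, and $x=y^{\oplus m}\oplus(\lambda)$ with $\lambda\in\mathbb F_q$. The prime $r_{2m}$ does not divide $|C|$, and every element of order divisible by $r_{2m}$ is regular semisimple. So the next lemma contradicts Lemma~\ref{lem:obs}(b). Its proof uses the block pattern of CMV matrices \cite{CMV} and the classical pole placement argument.

\begin{lemma}
For $x=y^{\oplus m}\oplus(\lambda)$ with $y$ irreducible of degree $2$, the set $C^{-1}C$ contains every regular semisimple element of $G$.
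\end{lemma}

\begin{proof}
Semisimple elements of $G$ that are conjugate in $\GL_N(q)$ are conjugate in $G$. Take a basis $v_0,\dots,v_{2m}$. Let $a\in C$ act as $y$ on each $\langle v_{2i},v_{2i+1}\rangle$ and as $\lambda$ on $v_{2m}$. Let $b\in C$ act as $y$ on each $\langle v_{2i-1},v_{2i}\rangle$ and as $\lambda$ on $v_0$. Put $h=a^{-1}b$.

Let $M$ be the $h$-invariant subspace generated by $v_0$, and let $M'=aM=bM$. Then $v_0\in M\cap M'$. Suppose that $v_i\in M\cap M'$ with $i<2m$. One of $a$ and $b$, say $g$, acts irreducibly on $\langle v_i,v_{i+1}\rangle$. Since $gv_i\in M'$ and $g^{-1}v_i\in M$, we get $v_{i+1}\in M\cap M'$. Hence $v_0$ is a cyclic vector for $h$.

As $\varphi$ runs over the linear forms, the characteristic polynomial of $h(1+v_0\varphi)$ therefore runs over all monic polynomials of degree $N$. The determinant is $1$ exactly when $\varphi(v_0)=0$. In that case $b(1+v_0\varphi)$ agrees with $b$ on $\langle v_0\rangle$ and on the quotient by $\langle v_0\rangle$. It thus lies in $C$, because $\lambda$ is not an eigenvalue of $y$. So every characteristic polynomial of an element of $G$ occurs in $C^{-1}C$.
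\end{proof}

\subsection{Unitary groups}\label{sub:unitary}

Let $G=\SU_N(q)$ with $N\ge3$. A semisimple element that fixes a singular point lies in a Levi complement of its stabilizer, so it fixes a second one. Thus $\pi(x)\ne1$. For $N\ge4$, Lemma~\ref{lem:table} shows that $r_N$ or $r_{N-1}$ divides $|C_G(x)|$. Writing $\GL_m(-q^d)$ for $\GU_m(q^d)$, we see that the centralizer of $x$ in $\GU_N(q)$ is
\[
\GL_m((-q)^d)\ \text{ with }md=N,\qquad\text{or}\qquad\GL_m((-q)^d)\times\GU_1(q)\ \text{ with }md=N-1.
\]
Here $m\ge2$. The same holds for $N=3$, as $x$ is not regular.

If $d=1$, then $m=N-1$, so $r_N\nmid|C_G(x)|$. Also $-1\in W_x\sigma$, so $\chi^{(N-2,1,1)}(x)\ne0$. This contradicts Lemma~\ref{lem:table}.

If $d=2$, then $\Phi_x$ has two components, which $\sigma$ interchanges. The $W_x$-module $V_1\otimes V_2$ occurs once in $H^2$. It also occurs once in each of $\Lambda^2V$ and $S^2V-V-1$, which are the Specht modules of shapes $(N-2,1,1)$ and $(N-2,2)$. The remaining summands of $H^2$ are interchanged by $\sigma$. So for both modules the coefficient of $q^2$ in \eqref{eq:fake} is $\pm1$. By Lemma~\ref{lem:table}, both $r_N$ and $r_{N-1}$ divide $|C_G(x)|$, which is false.

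Let $d\ge3$. The prime $r_{md}$ does not divide $|C|$, and all elements of order divisible by it are regular semisimple. Unless $N=6$, we have $N>2m+2$, and Lemma~\ref{lem:good}(b) contradicts Lemma~\ref{lem:obs}(b). If $N=6$, then $x=y\perp y$ with $y\in\GU_3(q)$ regular and $\det y=\pm1$. Replacing $x$ by $-x$ if necessary, we get $y\in\SU_3(q)$. Then $x$ is good by Lemma~\ref{lem:good}(a).

\subsection{Symplectic groups}\label{sub:symplectic}

We first record a fact for types $B_n$ and $C_n$. Let $\delta$ be the linear character of $W$ that is $-1$ on the sign change of a coordinate and $1$ on permutations of the coordinates. The characters $\alpha$ and $\beta$ lie in a family of four unipotent characters. Its Fourier matrix \cite[\S13.6]{Carter} shows that $\alpha-\beta-R_\delta$ is orthogonal to all Deligne--Lusztig characters, so this function vanishes on semisimple elements. By \eqref{eq:fake}, $R_\delta(x)=\pm q^i$, where $i=0$ if $\delta$ is trivial on $W_x$. Since $\alpha+\beta=\pi-1$,
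\begin{equation}\label{eq:ab}
\alpha(x)\beta(x)=0\quad\Longrightarrow\quad\pi(x)=1\pm q^i.
\end{equation}
Each eigenspace of $x$ that contains a singular point contributes to $\pi(x)$ a polynomial in $q$ with nonnegative coefficients and positive constant term.

Now let $G=\Sp_{2n}(q)$ with $n\ge2$. By \eqref{eq:real}, $q$ is odd. Suppose that $1$ and $-1$ are both eigenvalues of $x$. Then $\pi(x)$ is a nonconstant polynomial with constant term at least $2$, so $\alpha(x)\ne0$ by \eqref{eq:ab}. But $r_{2n}\nmid|C_G(x)|$, contrary to Lemma~\ref{lem:table}.

Replacing $x$ by $-x$ if necessary, we may thus assume that $-1$ is not an eigenvalue. Then $x$ is an orthogonal sum of an identity map and noncentral semisimple elements of groups $\SL_2(q^d)\le\Sp_{2d}(q)$. So $x$ is good by Lemma~\ref{lem:good}(a).

\subsection{Orthogonal groups}\label{sub:orthogonal}

Let $E$ be the natural module, of dimension $N\ge7$, where $N$ is even if $q$ is even. We replace $x$ by its image in $\Omega(E)$, which is not good either. Let $E_+$ and $E_-$ be the eigenspaces for $1$ and $-1$, with $E_-=0$ if $q$ is even.

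On $(E_+\perp E_-)^\perp$, the element $x$ is an orthogonal sum of \emph{blocks}. A block of \emph{degree} $d$ is an element of $\SO_2^\pm(q^d)$ acting on a $2d$-dimensional space with distinct eigenvalues. A \emph{double} is a sum $y\perp y$ of two isomorphic blocks. It is a noncentral element of a subgroup $\SL_2(q^d)\le\Omega_4^+(q^d)$, so it is good.

Remove from $x$ as many doubles as possible. If $\dim E_+>2$, also remove a nondegenerate subspace of $E_+$ of even dimension, leaving one or two dimensions. What remains is an element $x_0\in\Omega(E_0)$ for a nondegenerate subspace $E_0$. Since $x$ is not good,
\begin{equation}\label{eq:core}
\text{neither $x_0$ nor the sum of $x_0$ and a removed double is good.}
\end{equation}

When $N=2n$, formula \eqref{eq:fake} expresses $R_{V'}(x)+1$ as a sum of the following terms. A nonzero eigenspace $E_\pm$ of dimension $2j$ gives $1+q^2+\dots+q^{2j-2}$. A block in $\SO_2^\epsilon(q)$ of multiplicity $m$ gives $1+\epsilon q+\dots+(\epsilon q)^{m-1}$. Therefore
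\begin{equation}\label{eq:Vprime}
\parbox{0.85\textwidth}{$R_{V'}(x)\ne0$ if $E_+$, $E_-$ and the blocks of degree one have total dimension at least $4$.}
\end{equation}

\medskip\noindent\textbf{Case 1: $\dim E_-\le2$.}
Here $x_0$ is regular. If $\dim E_0\ge3$, then it is good, by Lemma~\ref{lem:good}(a) applied to the quasisimple factors of $\Spin(E_0)$. So $\dim E_0=2$ and $x_0\ne1$. Hence $E_+=0$, and $N=2n$ with $n\ge5$ odd. If there is a double $y\perp y$ of degree $d\ge2$, then $x_0\perp y\perp y$ has $b=d$ and lies in a group of rank $2d+1$. It is good by Lemma~\ref{lem:good}(c), contrary to \eqref{eq:core}.

So all blocks have degree one, and $|C_G(x)|=\prod_i|\GL_{m_i}(\pm q)|$ with $\sum_im_i=n$. If $E$ has plus type, then $r_{2n-2}\nmid|C_G(x)|$ because $n-1$ is even, while $R_V(x)\ne0$ by \eqref{eq:RV}. This contradicts Lemma~\ref{lem:table}. If $E$ has minus type, then \eqref{eq:Vprime} and Lemma~\ref{lem:table} show that $r_{2n}$ divides $|C_G(x)|$. Hence the centralizer has type $\GU_n(q)$, and its order is prime to $r_{n-2}$. But now $-1\in W_x\sigma$, so $R_{V''}(x)\ne0$, again contrary to Lemma~\ref{lem:table}.

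\medskip\noindent\textbf{Case 2: $\dim E_-\ge4$ and $N=2n+1$.}
The polynomial $\pi(x)$ is nonconstant. If $\dim E_+\ge3$, its constant term is at least $2$. If $\dim E_+=1$, then $i=0$ in \eqref{eq:ab}. In both cases $\alpha(x)\beta(x)\ne0$. So $r_{2n}$ divides $|C_G(x)|$, which means that $E_-$ has dimension $2n$ and minus type. Now $-1\in\Omega_{2n}^-(q)$ forces $q^n\equiv3\pmod4$, so $n$ is odd. Then $r_n\nmid|C_G(x)|$, contrary to Lemma~\ref{lem:table}.

\medskip\noindent\textbf{Case 3: $\dim E_-\ge4$ and $N=2n$.}
By \eqref{eq:Vprime}, $R_{V'}(x)\ne0$. As $E_-\ne E$, the prime $r_{2n}$ does not divide $|C_G(x)|$. So $E$ has plus type by Lemma~\ref{lem:table}.

Suppose that $r_{2n-2}$ divides $|C_G(x)|$. Then $E_-$ has dimension $2n-2$ and minus type. If $n$ is odd, then $r_n\nmid|C_G(x)|$, contrary to Lemma~\ref{lem:table}. If $n$ is even, then $-1\in\Omega(E)$, and $-x$ falls under Case~1.

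Hence $R_V(x)=0$, and $s(x)=c(x)=0$ by \eqref{eq:RV}. From $s(x)=0$ we see that $E_-$ has dimension $4$ and minus type, that $\dim E_+\le4$, and that there is no double of degree one. Each block of degree one contributes $\pm1$ to $c(x)$, as does $E_+$ if it has dimension $2$, and nothing else contributes. So the number of these two-dimensional pieces is even.

Let $\dim E_0=2n_0$. We have $b(x_0)=2$, so $n_0\le4$ by Lemma~\ref{lem:good}(c). Since $-1\notin\Omega_4^-(q)$, the element $x_0$ contains a block. The parity condition then leaves only $n_0=4$ with $\dim E_+\le2$. The sum of $x_0$ and a double of degree $d\ge2$ would have $b=d+2$ in rank $2d+4$, so it would be good by Lemma~\ref{lem:good}(c). By \eqref{eq:core} there is no double.

Therefore $G=\Spin_8^+(q)$, and $\Phi_x$ is the subsystem $D_2$. Triality permutes cyclically the three $W$-classes of subsystems of type $2A_1$. After applying it, we have $\dim E_-\le2$, and Case~1 gives a contradiction.

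\subsection{Exceptional groups}\label{sub:exceptional}

First let $G$ be ${}^2G_2(q)$, $G_2(q)$ or ${}^3D_4(q)$. By \eqref{eq:real}, $q$ is odd and $x$ has even order. These groups contain four-groups and have a single class of involutions, so involutions are good. In ${}^2G_2(q)$ there are no other nonregular semisimple elements. In the other two groups, $\Phi_x$ is not of type $A_2$, since the order of $x$ would then divide $3$ or $q^2\pm q+1$. In the remaining cases, $\Phi_x$ has type $A_1$, $\widetilde A_1$ or $3A_1$, and $x$ is a noncentral element of the subgroup $\SL_2(q)$ or $\SL_2(q^3)$ given by the roots orthogonal to $\Phi_x$ (see \cite{DM} for ${}^3D_4(q)$). So $x$ is good by Lemma~\ref{lem:good}(a).

It remains to treat $F_4$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$. Put $c_2(x)=\tr(\sigma\mid S^2V_0)$.

\begin{lemma}\label{lem:S2}
Suppose that $R_{S^2V}(x)=1$. Then $c_2(x)+s(x)=1$ and $s(x)\le1$, and $\sigma$ has no orbit of length $2$ on the components of $\Phi_x$. A stable component has type $A_1$ or $D_4$ with $c(x)=0$, or type $A_2$ with $c(x)=\pm1$. Moreover, $b(x)\le12$ and $R_V(x)=O(q^5)$.
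\end{lemma}

\begin{proof}
Write $s=s(x)$ and $c=c(x)$. For $i\ge1$, write $S^2V_i=1\oplus X_i$. Then
\[
H^1=\bigoplus_{i\ge1}V_i,\qquad H^2=\bigoplus_{i\ge1}X_i\oplus\bigoplus_{1\le i<j}V_i\otimes V_j.
\]
The module $X_i$ is multiplicity-free. It contains $V_i$ exactly when the component has type $A_m$ with $m\ge2$. For a stable component, let $\kappa_i$ be the trace of $\sigma$ on $\Hom_{W_x}(V_i,X_i)$. Thus $\kappa_i=\pm1$ for these types, and $\kappa_i=0$ otherwise. Let $\nu_i$ be the number of $\sigma$-stable constituents of $X_i$. Then $\nu_i=1$ for $A_2$ and $\nu_i=2$ for $A_m$ with $m\ge3$, while $\nu_i=0$ only for $A_1$, and for $D_4$ twisted by triality.

Let $o$ be the number of orbits of length $2$. Summing over stable components, we obtain from \eqref{eq:fake}
\[
R_{S^2V}(x)=\bigl(c_2(x)+s\bigr)+\Bigl(sc+\sum\kappa_i\Bigr)q+\Bigl(\binom s2+o+\sum(\nu_i+c\kappa_i)\Bigr)q^2+\cdots.
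\]
If $s=0$, the coefficient of $q^2$ gives $o=0$. If $s>0$, the coefficient of $q$ shows that either $c=0$, or $c=\pm1$ and every $\kappa_i$ equals $-c$. In both cases each term in the coefficient of $q^2$ is nonnegative, so each is zero. This proves the assertions on the components.

The degree of the polynomial $R_V(x)$ is at most the largest exponent of a stable component, which is at most $5$. The unstable components lie in orbits of length at least $3$, so they have type $A_1$ or $A_2$. If there is no $D_4$, then $b(x)\le\frac32\cdot8=12$. A subset of an extended diagram of type $E$ with a component $D_4$ has at most two further components. In that case, therefore, $\Phi_x=D_4$ and $b(x)=12$.
\end{proof}

If $r_e$ divides $|C_G(x)|$, then $x$ lies in a maximal torus whose order polynomial is divisible by the $e$th cyclotomic polynomial. If that polynomial has degree $\dim V$, then some element of $W_x\sigma$ is irreducible on $V$ over $\mathbb Q$, so $\Phi_x$ has full rank. We now go through the types.

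\medskip\noindent\textbf{Type $F_4$.}
The only centralizer of full semisimple rank with order divisible by $r_8$ is $\Spin_9(q)$. The corresponding involution is good, since the centre of $\Spin_8^+(q)\le G$ is a four-group whose involutions are all conjugate to it. So Lemmas~\ref{lem:table} and~\ref{lem:S2} apply, and the extended diagram leaves only $\Phi_x$ of type $A_1$ or $A_2$, of either root length. In the first case $x$ is good by \eqref{eq:crude}, \eqref{eq:frob} and \eqref{eq:zeta}, as $3<8$. In the second, the centre of $C_\bG(x)$ is a two-dimensional torus and $c(x)=\pm1$. So the order of $x$ divides $q^2\pm q+1$, contrary to \eqref{eq:real}.

\medskip\noindent\textbf{Types $E_6$ and ${}^2E_6$.}
Suppose that $r_9$, respectively $r_{18}$, divides $|C_G(x)|$. Then $\Phi_x$ has full rank, so $x$ is a $\{2,3\}$-element. It lies in a torus of order $q^6\pm q^3+1$, whose $\{2,3\}$-part is $Z(G)$. This is impossible, so Lemma~\ref{lem:S2} applies. The extended diagram leaves the types $kA_1$ with $k\le4$, $A_2$, $3A_2$ and $D_4$.

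For $3A_2$ we have $V_0=0$, so $s(x)=1$ and there is an orbit of length $2$. For $D_4$ we have $\dim V_0=2$ and $c(x)=0$, so $c_2(x)=\pm1$, whereas the lemma requires $c_2(x)=0$. Both types are therefore excluded. Hence $b(x)\le4$ and $R_V(x)=O(q^2)$. The sum in \eqref{eq:frob} with $g=x$ is $O(q^{6-11}+q^{12-15})$, so $x$ is good.

\medskip\noindent\textbf{Type $E_8$.}
If $r_{24}$ divides $|C_G(x)|$, then $x$ lies in a torus of odd order $q^8-q^4+1$, contrary to \eqref{eq:real}. So Lemma~\ref{lem:S2} applies. The sum in \eqref{eq:frob} with $g=x$ is $O(q^{15-29}+q^{36-46})$, so $x$ is good.

\medskip\noindent\textbf{Type $E_7$.}
Suppose first that $r_{18}\nmid|C_G(x)|$. Then $R_V(x)=0$, so $s(x)=c(x)=0$. Each of the full rank types $A_7$, $D_6A_1$, $A_5A_2$ and $2A_3A_1$ has a stable component, and $c(x)=0$ excludes $\dim V_0=1$. So $\Phi_x$ has rank at most $5$, its components have rank at most $2$, and $b(x)\le7$. The sum in \eqref{eq:frob} with $g=x$ is $O(q^{21-26})$, so $x$ is good.

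Hence $r_{18}$ divides $|C_G(x)|$. Then $C_G(x)$ contains a Coxeter torus, so $r_{18}\nmid|C|$. We claim that $r_{14}\nmid|C_G(x)|$. Otherwise an element of order $7$ in $W$ preserves $\Phi_x$. It preserves each of the at most five components, and it fixes no root. This forces $\Phi_x=A_6$ or $A_7$, and then $|C_G(x)|$ is prime to $r_{18}$, which proves the claim.

So Lemma~\ref{lem:S2} applies. Every element $g$ of order divisible by $r_{18}$ is regular semisimple, and for such a $g$ the sum in \eqref{eq:frob} is $O(q^{10-17}+q^{24-26})$. All these elements thus lie in $C^{-1}C$, contrary to Lemma~\ref{lem:obs}(b). This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}

Stein's theorem does not extend to arbitrary complements in arbitrary groups, so the simplicity of $\oG$ matters. Let $K$ be a nonabelian simple group, and let $\tau$ interchange the two factors of $K\wr C_2$. The class $\{(k^{-1},k)\tau:k\in K\}$ generates this nonsolvable group, and it tiles with complement $(K\times1)\cup(K\times1)\tau$.

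Our arguments do not settle the Rothaus--Thompson problem. The centralizer of a transposition has order $2(n-2)!$, which for most $n$ is divisible by every prime dividing $n!$. So there is in general no prime to play the role of $r_e$ in Lemma~\ref{lem:obs}(d).

The hypothesis on $q$ in Theorem~\ref{thm:main} is used in the character estimates and in the comparison of coefficients. It is used most seriously in Proposition~\ref{prop:ss}, which needs a prime power dividing $q-1$ that is large in terms of the rank. In view of \cite{SXZ}, the simple groups for which Problem~\ref{prob} remains open are the sporadic groups and groups of Lie type with $q<q_0(n)$. The latter include families of unbounded rank.

\begin{problem}
Is it true that no nonidentity conjugacy class tiles a nonabelian finite simple group? In particular, can $q_0$ in Theorem~\ref{thm:main} be chosen independently of the rank?
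\end{problem}

\end{document}
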